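\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fqbar}{\overline{\F}_q}
\newcommand{\dw}{\dot w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Suz}{{}^2\mathrm{B}_2}
\newcommand{\Dickson}{\mathrm{G}_2}
\newcommand{\Ree}{{}^2\mathrm{G}_2}
\newcommand{\Tri}{{}^3\mathrm{D}_4}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\alph{enumi})}

\title{Additive Polynomials for Finite Groups of Lie Type:\\ A Short Proof}
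\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Albert and Maier realized the classical groups and four families of exceptional groups as Galois groups of explicit Frobenius modules and additive polynomials. We give a short proof of their theorem. One geometric argument shows that Lang's covering stays connected over Steinberg's cross-section. It replaces all computations of characteristic polynomials and all use of maximal subgroups, and it has no small exceptions.
\end{abstract}

\tableofcontents

\section{Introduction}

This note is about explicit Galois realizations of finite groups of Lie type in their defining characteristic. Abhyankar found polynomials for many classical groups (see \cite{Ab}), Elkies \cite{El} treated the linear and symplectic groups, and Malle \cite{Mal} realized $\Dickson(q)$ by means of Matzat's Frobenius modules \cite{Mat}. Albert and Maier \cite{AM} took the matrix of the module from Steinberg's cross-section. They obtained the groups
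\[
\SL_n(q),\ \ \Sp_{2k}(q),\ \ \SO_{2k+1}(q),\ \ \SO^{\pm}_{2k}(q),\ \ \SU_n(q),\ \ \Suz(q),\ \ \Dickson(q),\ \ \Ree(q),\ \ \Tri(q)
\]
over rational function fields, with $q$ odd for the orthogonal and triality groups, and with explicit additive polynomials for all but the last family.

The hard part of their proof is to show that the Galois group is large. For each family they compute a characteristic polynomial and specialize it to those of elements which generate the group however they are conjugated. Such elements come from the work of Malle, Saxl and Weigel \cite{MSW} or from lists of maximal subgroups, and small cases need separate attention. The later work of Stichel \cite{Sti} on prime fields and of Gow and McGuire \cite{GM} on symplectic and orthogonal groups also bounds the Galois group by specialization.

We show instead that the covering defined by the module is connected. Its translates under a Borel subgroup fill a dense part of an irreducible variety, and only a finite group of order prime to $p$ can translate one of its points to another. Therefore every element of $p$-power order fixes every component, and these elements generate the group. Sections~\ref{sec:cross}--\ref{sec:conn} contain this argument in full. For each family it then remains to check one identity in the Weyl group and to carry out a short elimination.

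We work with the modules of \cite{AM}, over the same fields, and recover all of their realizations. The polynomials are the same too, but for the orthogonal groups we write them as short compositions and have not compared these term by term with the long expansions in \cite{AM}. The excluded groups $\SU_3(2)$ and $\SO_4^+(3)$ are covered, as is $\Tri(q)$ for even $q$. We also find that the $8$-dimensional triality module has group $\Tri(q)$, where \cite{AM} leaves open a factor of order two.

Both lemmas behind the argument come from the theory of Deligne--Lusztig varieties, which Elkies had already related to polynomials of this kind. Lemma~\ref{lem:rigid} is a variant of results of Steinberg \cite[8.9]{St65} and of He and Lusztig \cite[Thm.~3.6]{HL}. The idea of multiplying up to the longest element is taken from \cite{HL}, but we need none of the theory of good elements used there. Lemma~\ref{lem:irred} is Lusztig's irreducibility criterion. Our proof of it combines a reduction of Bonnaf\'e and Rouquier \cite{BR} with an observation of G\"ortz \cite{Go}. The variety in Theorem~\ref{thm:main} is closely related to the Deligne--Lusztig coverings studied in \cite{Lu,HL}. What this note contributes is the resulting proof of the Albert--Maier theorem. None of the results just named is assumed.

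Section~\ref{sec:notation} lists the notation and the textbook facts we use, and Section~\ref{sec:method} proves the general theorem. Sections~\ref{sec:classical}, \ref{sec:twisted} and~\ref{sec:exceptional} apply it to the classical, twisted classical and exceptional groups.

\section{Notation}\label{sec:notation}

Varieties are taken over $\Fqbar$, of characteristic $p$.

\medskip
\begin{tabular}{p{0.13\textwidth}p{0.77\textwidth}}
$G$ & a connected semisimple group defined over $\F_Q$, where $Q$ is a power of $q$\\
$F$ & an endomorphism of $G$ over $\F_Q$ such that $F^d$ is the $Q$-Frobenius for some $d\ge1$\\
$L$ & the Lang map $g\mapsto g^{-1}F(g)$\\
$B=TU$ & an $F$-stable Borel subgroup, with $F$-stable maximal torus $T$ and unipotent radical $U$\\
$W$ & the Weyl group, with simple reflections $r_i$, length $\ell$ and longest element $w_0$\\
$\sigma$ & the automorphism of $W$ induced by $F$; it permutes the $r_i$\\
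$P_J$ & the parabolic subgroup $BW_JB$; in particular $P_i=B\cup Br_iB$\\
$x_{\pm i}(t)$, $w_i$ & the root elements for $r_i$, and $w_i=x_i(1)x_{-i}(-1)x_i(1)$\\
$\eps_i$ & the usual coordinates for a classical root system\\
$\tau$ & the map $x\mapsto x^Q$; in systems of equations we write $x'$ for $\tau x$
\end{tabular}

\medskip\noindent
We identify the operator $\sum c_i\tau^i$ with the additive polynomial $\sum c_iX^{Q^i}$. Products of operators are compositions, so $\tau c=c^Q\tau$. Degrees of operators are degrees in $\tau$.

Besides the Bruhat decomposition, the general theorem uses three standard facts.
\begin{itemize}
\item[(F1)] If $H\le G$ is closed, connected and $F$-stable, then $L\colon H\to H$ is surjective and \'etale, and its fibres are the cosets $H^Fg$ \cite[\S10]{St68}.
\item[(F2)] $G^F$ is generated by the groups $P_J^F$, where $J$ runs through the $\sigma$-orbits of simple reflections. This follows from the Bruhat decomposition of $G^F$ \cite[\S\S23--24]{MT}.
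\item[(F3)] If $G$ is simply connected, then $G^F$ is generated by its elements of $p$-power order \cite[Thm.~12.4]{St68}.
\end{itemize}

\section{The Method}\label{sec:method}

\subsection{Frobenius Modules and Their Galois Groups}

Let $Z$ be a smooth irreducible variety and $D_0\colon Z\to G$ a morphism. We call
\[
\{(z,g)\in Z\times G\mid L(g)=D_0(z)\}
\]
the \emph{Lang covering} of $D_0$. By (F1) it is \'etale over $Z$, hence smooth of pure dimension $\dim Z$. In particular its connected and irreducible components coincide. Any two of them have open images in $Z$ and so meet a common fibre. Thus $G^F$, acting on $g$ from the left, permutes the components transitively.

Now let $Z$ and $D_0$ be defined over $\F_Q$, and view $D_0$ as a point of $G$ over $K=\F_Q(Z)$. Let $\rho\colon G\to\GL_n$ be a representation over $\F_Q$ which is injective on $G^F$, and put
\[
D=D_0\,F(D_0)\cdots F^{d-1}(D_0).
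\]
The \emph{Frobenius module} $M$ of $D_0$ is $K^n$ with the map $x\mapsto\rho(D)x'$. Its \emph{solutions} are the vectors over $K^{\mathrm{sep}}$ with $x=\rho(D)x'$. Their coordinates generate the \emph{solution field}, whose Galois group over $K$ is denoted $\Gal(M)$.

\begin{lemma}\label{lem:galois}
If the Lang covering of $D_0$ is connected, then $\Gal(M)\cong G^F$, and the solutions form the $G^F$-module $\F_Q^{\,n}$ given by $\rho$. The solution field does not depend on $\rho$.
\end{lemma}

\begin{proof}
Choose $g\in G(K^{\mathrm{sep}})$ with $L(g)=D_0$. Then $F^d(g)=gD$, so the solutions are the vectors $\rho(g)^{-1}v$ with $v\in\F_Q^{\,n}$. Each $\psi\in\Gal(K^{\mathrm{sep}}/K)$ sends $g$ to $\gamma_\psi^{-1}g$ for some $\gamma_\psi\in G^F\le G(\F_Q)$, and hence sends $\rho(g)^{-1}v$ to $\rho(g)^{-1}\rho(\gamma_\psi)v$. So the solution field is the fixed field of the kernel of the homomorphism $\psi\mapsto\gamma_\psi$. Since the covering is irreducible, all points of its generic fibre are conjugate, and this homomorphism is onto.
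\end{proof}

\begin{lemma}\label{lem:poly}
Suppose that a solution $x$ of $M$ is determined by $X=x_1$, and that $fX=0$ for all solutions, where $f$ is an operator of degree $n$ over $K$. Then the solution field is the splitting field of $f$. In particular $\Gal(f)\cong\Gal(M)$.
\end{lemma}

\begin{proof}
The map $x\mapsto x_1$ sends the $Q^n$ solutions injectively, and so bijectively, to the roots of $f$. It commutes with the Galois action.
\end{proof}

\subsection{Steinberg's Cross-Section}\label{sec:cross}

For $w\in W$ let $U_w$ be the product of the root subgroups of the roots $\alpha>0$ with $w^{-1}\alpha<0$. For any representative $\dw$ of $w$ we call $S=U_w\dw$ a \emph{cross-section}. It is an affine space of dimension $\ell(w)$. If $w=r_{i_1}\cdots r_{i_l}$ is reduced and $\dw=w_{i_1}\cdots w_{i_l}$, then $S$ is parametrized by $x_{i_1}(t_1)w_{i_1}\cdots x_{i_l}(t_l)w_{i_l}$.

We call $w$ \emph{admissible} if one of the following holds.
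\begin{itemize}
\item[(i)] For some $e\ge1$ we have $w\,\sigma(w)\cdots\sigma^{e-1}(w)=w_0$ and $e\,\ell(w)=\ell(w_0)$.
\item[(ii)] $G=\SL_n$, $F$ is the standard Frobenius, and $w=r_1\cdots r_{n-1}$.
\end{itemize}
In either case a reduced word for $w$ meets every $\sigma$-orbit of simple reflections. Put
\[
T_w=\{t\in T\mid \dw F(t)\dw^{-1}=t\}.
\]
A power of $t\mapsto\dw F(t)\dw^{-1}$ is a Frobenius map, so $T_w$ is finite. Being a subgroup of a torus, it has order prime to $p$.

\begin{lemma}\label{lem:rigid}
Let $w$ be admissible. If $a_1F(b)=ba_2$ with $a_1,a_2\in S$ and $b\in B$, then $b\in T_w$.
\end{lemma}

\begin{proof}
It suffices to show that $b\in T$. Indeed, comparing $T$-components in $a_1F(b)\dw^{-1}=ba_2\dw^{-1}$ then gives $b\in T_w$.

In case (i), the element $\dw_0=\dw F(\dw)\cdots F^{e-1}(\dw)$ represents $w_0$. Recall that $\dot uU_v\dot u^{-1}\le U$ whenever $\ell(uv)=\ell(u)+\ell(v)$. Therefore
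\[
a_jF(a_j)\cdots F^{e-1}(a_j)=u_j\dw_0\qquad\text{with } u_j\in U\quad(j=1,2).
\]
Iterating the hypothesis gives $u_1\dw_0F^e(b)=bu_2\dw_0$. Hence $\dw_0F^e(b)\dw_0^{-1}=u_1^{-1}bu_2$ lies in $\dw_0B\dw_0^{-1}\cap B=T$. As $F$ is bijective and $F(T)=T$, we get $b\in T$.

In case (ii), row $i+1$ of any matrix in $S$ is a nonzero multiple of the $i$-th unit row. Compare the rows $i+1$ of $a_1F(b)$ and $ba_2$. If row $i+1$ of $b$ vanishes off the diagonal, then so does row $i$. The last row of $b$ does, so $b$ is diagonal.
\end{proof}

\subsection{The Lang Covering of a Bruhat Cell}

\begin{lemma}\label{lem:irred}
If a reduced word $w=r_{i_1}\cdots r_{i_l}$ meets every $\sigma$-orbit of simple reflections, then $L^{-1}(BwB)$ is irreducible.
\end{lemma}

\begin{proof}
Let $r_i$ be a simple reflection with $\sigma$-orbit $J$. We first show that $C_i=\{g\in P_J\mid L(g)\in P_i\}$ is connected. It is closed, stable under right multiplication by $B$, and of pure dimension $\dim B+1$ by (F1). So each of its connected components gives a complete curve in $P_J/B$.

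Let $g\in C_i\cap BvB$, where $v\in W_J$. Then $F(g)$ lies in $B\sigma(v)B$ and also in $gP_i\subseteq BvB\cup Bvr_iB$. Since $\sigma$ preserves length, $\sigma(v)=v$. The descent set of $v$ is thus empty or all of $J$, so $v$ is $1$ or the longest element $w_J$ of $W_J$. A component of $C_i$ not containing $B$ would therefore give a complete curve in the affine space $Bw_JB/B$, which is impossible. Hence $C_i$ is connected.

Now let $\mathcal Z$ be the Lang covering of the product map $P_{i_1}\times\dots\times P_{i_l}\to G$, and let $\mathcal Z_0$ be the component through $(1,\dots,1;1)$. If $r_i$ occurs in the word, then $g\mapsto(1,\dots,L(g),\dots,1;g)$ maps $C_i$ into $\mathcal Z_0$. As $P_J^F\subseteq C_i$, the group $P_J^F$ stabilizes $\mathcal Z_0$. By (F2) so does $G^F$, and thus $\mathcal Z=\mathcal Z_0$ is irreducible. Its open part over $Br_{i_1}B\times\dots\times Br_{i_l}B$ projects onto $L^{-1}(BwB)$.
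\end{proof}

\subsection{The Lang Covering of the Cross-Section}\label{sec:conn}

\begin{thm}\label{thm:main}
If $G$ is simply connected and $w$ is admissible, then $L^{-1}(S)$ is connected.
\end{thm}

\begin{proof}
We have $L(gb)=b^{-1}L(g)F(b)$. So $T_w$ acts on $L^{-1}(S)$ from the right. Conversely, if $b\in B$ and both $g$ and $gb$ lie in $L^{-1}(S)$, then $b\in T_w$ by Lemma~\ref{lem:rigid}.

Let $C$ be a component of $L^{-1}(S)$. By what we just said, the multiplication map $C\times B\to L^{-1}(BwB)$ has finite fibres. Both sides have dimension $\ell(w)+\dim B$, and the target is irreducible by Lemma~\ref{lem:irred}. Hence $CB$ contains a dense open subset of the target.

Let $\gamma\in G^F$ have $p$-power order. The same applies to the component $\gamma C$, so $\gamma CB$ meets $CB$. Thus $\gamma C$ meets $Ct$ for some $t\in T_w$, and therefore $\gamma C=Ct$. It follows that $\gamma^jC=Ct^j$ for all $j$. If $j$ is the order of $t$, then $\gamma^jC=C$. Since $j$ is prime to $p$, we get $\gamma C=C$. By (F3) all of $G^F$ stabilizes $C$, so $C$ is the only component.
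\end{proof}

\subsection{Overview of the Method}

In each of the following sections we write down a parametrization $D_0$ of a cross-section and check that $w$ is admissible. Theorem~\ref{thm:main} and Lemma~\ref{lem:galois} then give $\Gal(M)\cong G^F$. Next we express all coordinates of a solution through $X=x_1$ and apply Lemma~\ref{lem:poly}. Unless stated otherwise, $Q=q$, $d=1$, $D=D_0$ and $\rho$ is the natural representation.

The eliminations for the classical groups share one step. If $y_m=c_0u$ and $y_{m-i}=c_iu+y_{m-i+1}'$ for $1\le i<m$, then successive substitution gives
\begin{equation}\label{eq:tail}
y_1'=\sum_{i=0}^{m-1}\tau^{m-i}c_i\,u.
\end{equation}

\section{Polynomials for the Classical Groups}\label{sec:classical}

\subsection{The Special Linear Groups $\SL_n(q)$}

Let $K=\F_q(t_1,\dots,t_{n-1})$. For $w=r_1\cdots r_{n-1}$, the group $U_w$ consists of the unipotent upper triangular matrices whose off-diagonal entries lie in the first row. So the system
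\[
x_1=(-1)^{n-1}\Big(\sum_{i<n}t_ix_i'+x_n'\Big),\qquad x_{i+1}=x_i'\quad(i<n)
\]
is the module $M$ of a cross-section.

\begin{thm}\leavevmode
\begin{enumerate}
\item $\Gal(M)\cong\SL_n(q)$.
\item The solution field is the splitting field of $X^{q^n}+\sum_{i=1}^{n-1}t_iX^{q^i}+(-1)^nX$.
\end{enumerate}
\end{thm}

\begin{proof}
a) The element $w$ is admissible by (ii). b) Insert $x_i=\tau^{i-1}X$ in the first equation.
\end{proof}

\subsection{The Symplectic Groups $\Sp_{2k}(q)$}\label{sec:sp}

Let $K=\F_q(t_1,\dots,t_k)$. We use coordinates $(x_1,\dots,x_k,y_1,\dots,y_k)$ and the form $\sum x_i\wedge y_{k+1-i}$. The element $w=r_1\cdots r_k$ acts by $\eps_1\mapsto\dots\mapsto\eps_k\mapsto-\eps_1$. It is represented by
\[
\dw\colon(x,y)\mapsto(y_1,x_1,\dots,x_{k-1},\ y_2,\dots,y_k,-x_k).
\]
The roots of $U_w$ are $\eps_1-\eps_j$ and $2\eps_1$. Its general element adds $\sum_{i<k}t_ix_{i+1}+t_ky_k$ to $x_1$ and subtracts $t_iy_k$ from $y_{k-i}$ for $1\le i<k$. Thus $M$ is the system
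\[
x_1=\sum_{i<k}t_ix_i'-t_kx_k'+y_1',\qquad x_{i+1}=x_i',\qquad y_{k-i}=t_ix_k'+y_{k-i+1}'\quad(1\le i<k),\qquad y_k=-x_k'.
\]

\begin{thm}\label{thm:sp}\leavevmode
\begin{enumerate}
\item $\Gal(M)\cong\Sp_{2k}(q)$.
\item The solution field is the splitting field of
\[
X^{q^{2k}}-\sum_{i=1}^{k-1}t_i^{q^{k-i}}X^{q^{2k-i}}+t_kX^{q^k}-\sum_{i=1}^{k-1}t_iX^{q^i}+X.
\]
\end{enumerate}
\end{thm}

\begin{proof}
a) We have $w^k=-1=w_0$ and $\ell(w_0)=k^2$, so (i) holds with $e=k$.

b) Insert $x_i=\tau^{i-1}X$ and \eqref{eq:tail}, with $u=\tau^kX$, $c_0=-1$ and $c_i=t_i$, in the first equation.
\end{proof}

\subsection{The Special Orthogonal Groups}\label{sec:so}

Let $q$ be odd. We set up the three orthogonal families together. Let $N$ be a nondegenerate quadratic form over $\F_q$ on a space $V_0$ of dimension $1$ or $2$. Let $\langle\,,\rangle$ be its polar form, so that $\langle v,v\rangle=2N(v)$, and let $\omega$ be a reflection of $V_0$ defined over $\F_q$. For $m\ge1$ let $G$ be the special orthogonal group of the form
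\[
\sum_{i=1}^m x_iy_{m+1-i}+N(z)\qquad\text{in the coordinates }(x_1,\dots,x_m,z,y_1,\dots,y_m),\quad z\in V_0.
\]
Its rank $k$ is $m$ if $\dim V_0=1$, and $m+1$ if $\dim V_0=2$. We take for $B$ the stabilizer of the flag given by the first $m$ basis vectors, and for $T$ the product of $\SO(V_0)$ with the diagonal torus on the $x_i$ and $y_i$. The map
\[
\dw\colon(x,z,y)\mapsto(-y_1,x_1,\dots,x_{m-1},\ \omega z,\ y_2,\dots,y_m,-x_m)
\]
represents $w=r_1\cdots r_k$. This element acts by $\eps_1\mapsto\dots\mapsto\eps_m\mapsto-\eps_1$, and by $\eps_k\mapsto-\eps_k$ if $k=m+1$. The general element $u(t,v)$ of $U_w$, with $t=(t_1,\dots,t_{m-1})$ and $v\in V_0$, is
\[
x_1\mapsto x_1+\sum_{i<m}t_ix_{i+1}+\langle v,z\rangle-N(v)y_m,\qquad z\mapsto z-y_mv,\qquad y_{m-i}\mapsto y_{m-i}-t_iy_m .
\]
Write $v=t_k$ or $v=(t_{k-1},t_k)$, according to the dimension of $V_0$. Since $G$ is not simply connected, one more parameter $s$ is needed. Over $K=\F_q(t_1,\dots,t_k,s)$ we put
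\[
D=\mu(s)\,u(t,v)\,\dw,\qquad\mu(s)=\diag(s,1,\dots,1,s^{-1}).
\]
Up to a linear change of the $t_i$ over $\F_q(s)$ and a change of basis of $V_0$, this is the matrix of \cite{AM}. With $t_0=-1/s$, the module $M$ is the system
\begin{gather*}
x_1/s=\sum_{i=1}^{m-1}t_ix_i'+N(v)x_m'+\langle v,\omega z'\rangle-y_1',\qquad z=x_m'v+\omega z',\\
x_{i+1}=x_i',\qquad y_{m-i}=t_ix_m'+y_{m-i+1}'\quad(1\le i<m),\qquad y_m=t_0x_m'.
\end{gather*}

\begin{prop}\label{prop:so}\leavevmode
\begin{enumerate}
\item $\Gal(M)\cong G(\F_q)$.
\item In any solution, $X$ determines the $x_i$ and the $y_i$, and
\begin{equation}\label{eq:so}
z-\omega z'=(\tau^mX)\,v,\qquad\langle v,z\rangle=RX,\qquad\text{where }
R=N(v)\tau^m+\sum_{i=0}^{m-1}\big(\tau^{m-i}t_i\tau^m-t_i\tau^i\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
a) We have $\sigma(w)=w$, because $F$ fixes $\dw$. Moreover $w^m$ negates $\eps_1,\dots,\eps_m$, so it equals $w_0$, and $\ell(w_0)=mk$. Hence $w$ is admissible.

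Let $\pi\colon\Spin\to G$ be the simply connected cover, with kernel $\{1,\zeta\}$. Lift $u(t,v)\dw$ to a parametrization $\tilde D(t,v)$ of a cross-section of $\Spin$. The cocharacter $\mu$ is not in the coroot lattice, but its double is. So there is a cocharacter $\tilde\mu$ of $\Spin$ with $\pi\tilde\mu(c)=\mu(c^2)$ and $\tilde\mu(-1)=\zeta$.

Consider the Lang covering of $(t,v,c)\mapsto\tilde\mu(c)\tilde D(t,v)$. Its part over $c=1$ is connected by Theorem~\ref{thm:main}, and is stable under $\Spin^F$. So the whole covering is connected. It maps to the Lang covering of $D$ by $(t,v,c;\tilde g)\mapsto(t,v,c^2;\pi\tilde g)$. This map is onto: given $(t,v,c^2;g)$, any lift $\tilde g$ of $g$ satisfies $L(\tilde g)=\tilde\mu(\pm c)\tilde D(t,v)$. Hence the Lang covering of $D$ is connected, and Lemma~\ref{lem:galois} applies.

b) We have $x_i=\tau^{i-1}X$, and \eqref{eq:tail} with $u=\tau^mX$ and $c_i=t_i$ gives $y_1'$. Insert these and $\langle v,\omega z'\rangle=\langle v,z\rangle-2N(v)\tau^mX$ in the first equation.
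\end{proof}

In odd dimension we take $N(z)=z^2/2$ and $\omega=-1$.

\begin{thm}\leavevmode
\begin{enumerate}
\item $\Gal(M)\cong\SO_{2k+1}(q)$.
\item The solution field is the splitting field of $(\tau+1)\,t_k^{-1}R-t_k\tau^k$.
\end{enumerate}
\end{thm}

\begin{proof}
Part a) is Proposition~\ref{prop:so}. For b), the equations \eqref{eq:so} read $(\tau+1)z=t_k\tau^kX$ and $z=t_k^{-1}RX$, and $R$ has degree $2k$.
\end{proof}

In even dimension we take $N(z)=z_1^2-\delta z_2^2$ with $\delta\in\F_q^\times$, and $\omega=\diag(1,-1)$. With $\lambda=t_{k-1}/t_k$ we define
\[
R_1=\frac1{\lambda+\lambda^q}\Big((\tau+1)\frac1{2t_k}R+(\lambda^qt_{k-1}+\delta t_k)\,\tau^{k-1}\Big),\qquad
f_\delta=(\tau-1)R_1+t_{k-1}\tau^{k-1}.
\]

\begin{thm}\label{thm:soplus}\leavevmode
\begin{enumerate}
\item If $\delta=1$, then $\Gal(M)\cong\SO^+_{2k}(q)$.
\item For every $\delta$, the solution field is the splitting field of $f_\delta$.
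\end{enumerate}
\end{thm}

\begin{proof}
Part a) is Proposition~\ref{prop:so}. For b), the equations \eqref{eq:so} read
\[
(1-\tau)z_1=t_{k-1}\tau^{k-1}X,\qquad(1+\tau)z_2=t_k\tau^{k-1}X,\qquad\lambda z_1-\delta z_2=\frac1{2t_k}RX.
\]
Apply $1+\tau$ to the third. By the first two, its left side becomes $(\lambda+\lambda^q)z_1-(\lambda^qt_{k-1}+\delta t_k)\tau^{k-1}X$. So $z_1=R_1X$, the third equation determines $z_2$, and the first says $f_\delta X=0$. The degree of $f_\delta$ is $2m+2=2k$.
\end{proof}

\section{Polynomials for the Twisted Classical Groups}\label{sec:twisted}

\subsection{The Special Unitary Groups $\SU_n(q)$}

Let $n\ge3$, $k=\lfloor n/2\rfloor$ and $m=n-k-1$. Let $G=\SL_n$ and $F(A)=J\,(A^{(q)})^{-\mathrm{tr}}J$, where $J$ is the antidiagonal permutation matrix and $A^{(q)}$ is the entrywise $q$-th power. Here $Q=q^2$, $d=2$ and $K=\F_{q^2}(t_1,\dots,t_k)$.

Take $w=r_{n-1}\cdots r_{n-k}$. Let $\dw$ fix the basis vectors $e_1,\dots,e_m$, send $e_{m+1}$ to $(-1)^ke_n$, and send $e_j$ to $e_{j-1}$ for $j>m+1$. In terms of matrix units $E_{i,j}$, the cross-section and its image under $F$ are
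\[
D_0=\Big(1+\sum_{i=1}^kt_iE_{n-i,n}\Big)\dw,\qquad F(D_0)=\Big(1-\sum_{i=1}^kt_i^qE_{1,i+1}\Big)J\dw J.
\]
With $t_0=1$, the system $x=D_0F(D_0)x'$ consists of
\begin{gather*}
x_1=-\sum_{i=1}^kt_i^qx_i'+(-1)^kx_{k+1}',\qquad x_{i+1}=x_i'\quad(i<m),\\
x_n=(-1)^kx_m',\qquad x_{n-i}=(-1)^kt_ix_m'+x_{n-i+1}'\quad(1\le i\le m),
\end{gather*}
and, if $n$ is even, the further equation $x_k=(-1)^kt_kx_m'+x_k'$. Put
\[
R=\sum_{i=0}^m\big(\tau^{m+1-i}t_i\tau^m-t_i^q\tau^i\big).
\]

\begin{thm}\leavevmode
\begin{enumerate}
\item $\Gal(M)\cong\SU_n(q)$.
\item The solution field is the splitting field of $R$ if $n$ is odd, and of
\[
\big(\tau-t_k^{q^3-q}\big)R+(-1)^kt_k^{q^3+q^2}\tau^k
\]
if $n$ is even.
\end{enumerate}
\end{thm}

\begin{proof}
a) On the roots, $\sigma$ acts by $\eps_i\mapsto-\eps_{n+1-i}$. So $-w\sigma$ permutes the $\eps_i$ by the cycle
\[
1\mapsto n-1\mapsto2\mapsto n-2\mapsto\dots\mapsto m\mapsto n-m\mapsto n\mapsto1,
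\]
which has odd length $e=2m+1$. Hence $w\,\sigma(w)\cdots\sigma^{e-1}(w)=(w\sigma)^e\sigma^{-e}=-\sigma=w_0$. Also $ek=n(n-1)/2$, so (i) holds.

b) The coordinates $x_1,\dots,x_m$ and $x_{k+1},\dots,x_n$ are determined by $X$, and \eqref{eq:tail} gives $(-1)^kx_{k+1}'=\sum_{i=0}^m\tau^{m+1-i}t_i\tau^mX$. If $n$ is odd, the first equation becomes $RX=0$. If $n$ is even, it becomes $x_k'=t_k^{-q}RX$, which determines $x_k$. Applying $\tau$ to the further equation gives $(\tau-1)x_k'+(-1)^kt_k^{q^2}\tau^kX=0$, and we multiply by $t_k^{q^3}$. In both cases the degree is $n$.
\end{proof}

For $n=3$ this is the polynomial $X^{q^6}+t_1^{q^2}X^{q^4}-t_1^qX^{q^2}-X$.

\subsection{The Twisted Orthogonal Groups $\SO^-_{2k}(q)$}

Let $q$ be odd and $k\ge2$. Let $M$ be the $2k$-dimensional module of Section~\ref{sec:so} over $\F_q(t_1,\dots,t_k,s)$, with $\delta$ a non-square.

\begin{thm}\leavevmode
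\begin{enumerate}
\item $\Gal(M)\cong\SO^-_{2k}(q)$.
\item The solution field is the splitting field of $f_\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
The form $N$ is anisotropic over $\F_q$, so $G(\F_q)=\SO^-_{2k}(q)$. Apply Proposition~\ref{prop:so} and Theorem~\ref{thm:soplus}\,b).
\end{proof}

Albert and Maier use the same point $D$ of this group in a $4k$-dimensional representation, obtained by restricting scalars from $\F_{q^2}$. By Lemma~\ref{lem:galois}, their module has the same solution field.

\section{Polynomials for Exceptional Groups of Lie Type}\label{sec:exceptional}

\subsection{The Suzuki Groups $\Suz(q)$}

Let $q=2^{2m+1}$, $\theta=2^{m+1}$ and $G=\Sp_4$, with the first simple root short. The Suzuki endomorphism is given by $F(x_{\pm1}(u))=x_{\pm2}(u^\theta)$ and $F(x_{\pm2}(u))=x_{\pm1}(u^{\theta/2})$, so $d=2$. Over $K=\F_q(t)$ we take $D_0=x_1(t)w_1$.

\begin{thm}\leavevmode
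\begin{enumerate}
\item $\Gal(M)\cong\Suz(q)$.
\item The solution field is the splitting field of $X^{q^4}+t^qX^{q^3}+t^\theta X^{q^2}+tX^q+X$.
\end{enumerate}
\end{thm}

\begin{proof}
a) Since $r_1r_2r_1r_2=w_0$, the element $w=r_1$ satisfies (i) with $e=4$.

b) The matrix $D=x_1(t)w_1x_2(t^\theta)w_2$ is that of Section~\ref{sec:sp} with $(t_1,t_2)=(t,t^\theta)$. So the elimination in Theorem~\ref{thm:sp} applies.
\end{proof}

\subsection{The Dickson Groups $\Dickson(q)$}

Let $K=\F_q(t,s)$ and $D=x_1(t)w_1x_2(s)w_2$, with the first simple root short. In the usual $7$-dimensional representation (see \cite[\S2]{Mal}) the two factors are block diagonal:
\[
x_1(t)w_1=\mat{-t&1\\-1&0}\oplus\mat{t^2&-t&-1\\2t&-1&0\\-1&0&0}\oplus\mat{-t&-1\\1&0},\qquad
x_2(s)w_2=1\oplus\mat{-s&1\\-1&0}\oplus1\oplus\mat{-s&-1\\1&0}\oplus1.
\]
Thus $M$ is the system
\begin{gather*}
x_1=-tx_1'-sx_2'+x_3',\qquad x_2=-x_1',\qquad x_3=-t^2x_2'-tx_4'+sx_5'+x_6',\\
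x_4=-2tx_2'-x_4',\qquad x_5=x_2',\qquad x_6=-tx_5'-x_7',\qquad x_7=x_5'.
\end{gather*}
If $q$ is even, we pass to the $6$-dimensional subrepresentation $x_4=0$. Put
\[
R=\tau^6+t^{q^2}\tau^5-s^q\tau^4-t^{2q}\tau^3+s\tau^2-t\tau-1,\qquad f_{t,s}=\big(\tau+t^{q^2-q}\big)R+2t^{q^2+q}\tau^3.
\]

\begin{thm}\label{thm:g2}\leavevmode
\begin{enumerate}
\item $\Gal(M)\cong\Dickson(q)$.
\item The solution field is the splitting field of $R$ if $q$ is even, and of $f_{t,s}$ if $q$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}
a) Since $(r_1r_2)^3=w_0$, the element $w=r_1r_2$ satisfies (i) with $e=3$.

b) We find in turn $x_2=-\tau X$, $x_5=-\tau^2X$, $x_7=-\tau^3X$, $x_6=(t\tau^3+\tau^4)X$, then $(\tau+1)x_4=2t\tau^2X$, and finally
\[
x_3=(\tau^5+t^q\tau^4-s\tau^3-t^2\tau^2)X+tx_4.
\]
The first equation becomes $RX=-t^qx_4'$. This settles the case of even $q$. For odd $q$ it determines $x_4$. Insert $x_4'=-t^{-q}RX$ in $(\tau+1)x_4'=2t^q\tau^3X$ and multiply by $t^{q^2}$ to get $f_{t,s}X=0$.
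\end{proof}

\subsection{The Ree Groups $\Ree(q)$}

Let $q=3^{2m+1}$, $\theta=3^{m+1}$ and $G=\Dickson$. The Ree endomorphism is given by $F(x_{\pm1}(u))=x_{\pm2}(u^\theta)$ and $F(x_{\pm2}(u))=x_{\pm1}(u^{\theta/3})$, so $d=2$. Over $K=\F_q(t)$ we take $D_0=x_1(t)w_1$.

\begin{thm}\leavevmode
\begin{enumerate}
\item $\Gal(M)\cong\Ree(q)$.
\item The solution field is the splitting field of $f_{t,\,t^\theta}$.
\end{enumerate}
\end{thm}

\begin{proof}
a) The element $w=r_1$ satisfies (i) with $e=6$.

b) The matrix $D$ is that of the previous section with $s=t^\theta$. The elimination in Theorem~\ref{thm:g2} divides only by powers of $t$, so it remains valid.
\end{proof}

\subsection{Steinberg's Triality Groups $\Tri(q)$}

Let $q$ be arbitrary and $G=\Spin_8$. Let $F(x_{\pm i}(u))=x_{\pm\sigma(i)}(u^q)$ with $\sigma=(1\,3\,4)$, so that $Q=q^3$ and $d=3$. Over $K=\F_{q^3}(t,s)$ we take $D_0=x_1(t)w_1x_2(s)w_2$. Then
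\[
D=x_1(t)w_1\,x_2(s)w_2\cdot x_3(t^q)w_3\,x_2(s^q)w_2\cdot x_4(t^{q^2})w_4\,x_2(s^{q^2})w_2.
\]
Since $F$ fixes no nontrivial central element, every nontrivial representation of $G$ is injective on $G^F$. This includes the natural representation $\rho$ of dimension $8$, which defines $M$, and the $64$-dimensional one used in \cite{AM}. Define row vectors by $c_0=(1,0,\dots,0)$ and $c_{j+1}=c_j'\,\rho(D)^{-1}$.

\begin{thm}\leavevmode
\begin{enumerate}
\item $\Gal(M)\cong\Tri(q)$, and the $64$-dimensional module has the same solution field.
\item The solution field is the splitting field of the determinant $f(X)$ of the $9\times9$ matrix with rows $(X^{Q^j},c_j)$, $0\le j\le8$.
\end{enumerate}
\end{thm}

\begin{proof}
a) For $w=r_1r_2$, the element $w\,\sigma(w)\,\sigma^2(w)=r_1r_2r_3r_2r_4r_2$ acts by $\eps_1\mapsto\eps_2\mapsto-\eps_1$ and $\eps_3\mapsto\eps_4\mapsto-\eps_3$. Its square is $-1=w_0$, which has length $12$. So (i) holds with $e=6$.

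b) Irreducible representations of $G$ with $q$-restricted highest weight remain irreducible on $G^F$ \cite[Thm.~13.3]{St68}, and $\rho$ is such a representation. By Lemma~\ref{lem:galois}, the solutions with $x_1=0$ form a proper submodule. So there are none except $0$, and $X$ determines the solution.

From $x'=\rho(D)^{-1}x$ we get $X^{Q^j}=c_jx$ by induction, whence $f(X)=0$. The coefficient of $X^{Q^8}$ in $f$ is $\det(c_0,\dots,c_7)$. If the columns of $Y$ are a basis of the solutions, then the rows $c_0Y,\dots,c_7Y$ form the Moore matrix of their first coordinates. These are linearly independent over $\F_Q$, so the coefficient is nonzero.
\end{proof}

\begin{rem}\normalfont
Theorem~\ref{thm:main} also applies to the types not treated in \cite{AM}. In types $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ the Coxeter number $h$ is even, and a bipartite Coxeter element $c$ satisfies $c^{h/2}=w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bou}. So $c$ is admissible, also for ${}^2\mathrm E_6$, where it is $\sigma$-stable. For ${}^2\mathrm F_4$ take $w=r_1r_2$. Then $w\,\sigma(w)$ is a Coxeter element, whose sixth power is $-1$, and (i) holds with $e=12$.
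\end{rem}

\end{document}
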